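\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CoS}{\mathit{CoS}}
\newcommand{\CS}{\mathit{CS}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\had}{\mathrm{had}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Cost of Stability on Interaction Networks:\\
Thickets and the Square Root of Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of stability of a coalitional game is the least subsidy that
removes every incentive to deviate. Suppose that only the connected sets of a
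network $H$ can cooperate, and let $\rho(H)$ be the worst ratio, over all
games on $H$, between the cheapest stable payment and the optimal social
welfare. This ratio is about $\sqrt n$ for the complete network on $n$
agents, and it never exceeds the treewidth $\tw(H)$ plus one. For a general
network it has been known only up to a polynomial.

We determine $\rho(H)$ within a factor of two for every network. It is
governed by fractional packings of pairwise intersecting connected sets, so
that simple games are essentially the most expensive ones to stabilize. We
then prove our main result, the lower bound $\rho(H)=\Omega(\sqrt{\tw(H)})$,
which is optimal up to the constant. Thus, among all networks of a given
treewidth, the complete network is the cheapest to stabilize, up to a
constant factor.

The lower bound is also a theorem about graphs. Every graph of treewidth $k$
has fractional Hadwiger number $\Omega(\sqrt k)$, which is best possible, and
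has a bramble of polynomial size and order $\Omega(\sqrt k)$. The latter
removes the logarithmic loss from a theorem of Grohe and Marx.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When the core of a coalitional game is empty, the agents do not earn enough
to satisfy all groups that could leave and work on their own. An outside
party can make up the difference. Bachrach et al.~\cite{cos} called the
least sufficient subsidy the \emph{cost of stability}. They proved that in a
super-additive game with $n$ agents a total payment of $\sqrt n$ times the
agents' own earnings always suffices, and that this is asymptotically tight.

This bound allows any set of agents to form a coalition. Often cooperation
requires communication, and a coalition can act only if it is connected in
an \emph{interaction network}~\cite{myerson}. The network can matter a great
deal. On a forest, no subsidy is ever needed~\cite{low,demange}. More
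generally, Meir, Zick, Elkind and Rosenschein~\cite{mzer} showed that the
factor $\sqrt n$ can be replaced by the treewidth of the network plus one.
One would therefore like to know, for any given network, how expensive the
games on it can be.

Treewidth does not answer this question, since the complete network has
treewidth $n-1$ but needs only the factor $\sqrt n$. Bousquet, Li and
Vetta~\cite{blv} found an exact answer for a variant in which payments must
be integral. For the cost of stability itself, they showed that the worst
case lies between a fixed power of the treewidth and the treewidth plus one.
This leaves two problems. Which property of a network determines its cost of
stability? And how much instability does large treewidth force?

In this paper we solve both problems up to constant factors. The relevant
structure is a \emph{thicket}, i.e., a family of connected coalitions every
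two of which share an agent. If each of them can earn one unit, then only
one can be formed at a time, yet all must be paid. We show that thickets
account for the worst case on every network, within a factor of two. The
proof is a short reduction to the fractional coloring theorem of Reed and
Seymour~\cite{rs}. We also show that the best possible factor is exactly the
best constant in a fractional form of Hadwiger's conjecture.

Most of the paper is devoted to the second problem. We prove that
\emph{every} network of treewidth $k$ supports a simple super-additive game
that needs a total payment of $\Omega(\sqrt k)$. Hence the square-root lower
bound of~\cite{cos} holds on all networks, with treewidth in the role of the
number of agents. Multicommodity flow arguments give $\Omega(\sqrt{k/\log k})$,
and the logarithm in the underlying flow-cut theorem is unavoidable. We get
around it by first building many small connected sets that cross each other
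often, and using flows only to join these sets. As a by-product, we obtain
the optimal lower bound on the fractional Hadwiger number of a graph in
terms of its treewidth.

Section~\ref{sec:prelim} contains the definitions and the known results that
we use. In Section~\ref{sec:char} we characterize the cost of stability of a
network. In Section~\ref{sec:tw} we prove the treewidth bound and derive its
consequences. Related work is discussed in Section~\ref{sec:related}, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

We write $\log$ for the logarithm to base two and $p(C)$ for
$\sum_{i\in C}p_i$. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are
absolute. Graphs are finite and have at least one vertex. A set of vertices
is \emph{connected} if it is nonempty and induces a connected subgraph, and
we identify a path with its vertex set.

\begin{definition}
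A \emph{coalitional game} $G=(I,v)$ consists of a set $I$ of $n$ agents and
a function $v:2^I\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. A
\emph{network} is a graph $H$ with vertex set $I$. We say that $G$ is a
\emph{game on $H$} if $v(C)\le v(C_1)+\dots+v(C_m)$ whenever $C_1,\dots,C_m$
are the components of the subgraph induced by $C$.
\end{definition}

This covers both usual conventions, under which a disconnected coalition
earns either nothing or the sum of the values of its components. A game is
\emph{super-additive} if $v(C\cup C')\ge v(C)+v(C')$ for disjoint $C,C'$,
and \emph{simple} if $v$ is monotone with values in $\{0,1\}$.

A \emph{coalition structure} is a partition of $I$. Let $\opt(G)$ be the
largest total value of a coalition structure. A vector
$p\in\mathbb{R}^I_{\ge0}$ is \emph{stable} if $p(C)\ge v(C)$ for all
$C\subseteq I$, and $\pay(G)$ is the minimum of $p(I)$ over stable vectors.
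The \emph{cost of stability with coalition structures}~\cite{cos} is
\[
\CoS_{\CS}(G)=\pay(G)-\opt(G).
\]
In a super-additive game $\opt(G)=v(I)$, and this is the cost $\CoS(G)$ of
stabilizing the grand coalition. For a game on $H$, the constraints of the
connected coalitions imply all others. Linear programming duality therefore
gives
\begin{equation}\label{eq:dual}
\pay(G)=\max\Big\{\sum_{C\text{ connected}}\lambda_Cv(C)\ \Big|\
\lambda\ge0,\ \sum_{C\ni i}\lambda_C\le1\text{ for all }i\in I\Big\}.
\end{equation}

A \emph{fractional packing} of a family of sets gives its members
nonnegative weights so that every vertex has \emph{load} at most one, where
the load is the total weight of the members containing the vertex. The
\emph{value} of the packing is the sum of all weights.

\begin{definition}
A \emph{thicket} is a family of connected sets every two of which intersect.
A \emph{bramble} is a family of connected sets every two of which intersect
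or are joined by an edge. The \emph{fractional thicket number} $\varphi(H)$
is the largest value of a fractional packing of a thicket in $H$. The
\emph{fractional Hadwiger number} $\had_f(H)$ is defined in the same way
with brambles.
\end{definition}

Clearly $1\le\varphi(H)\le\had_f(H)$. Also, $\had_f(H)$ is at least the order
$\had(H)$ of the largest complete minor of $H$. The \emph{fractional
chromatic number} $\chi_f(F)$ of a graph $F$ is the least number such that,
for all nonnegative vertex weights, some independent set has at least a
$1/\chi_f(F)$ fraction of the total weight.

\begin{theorem}[Reed and Seymour~\cite{rs}]\label{thm:rs}
Every graph $F$ satisfies $\chi_f(F)\le2\,\had(F)$.
\end{theorem}

The \emph{treewidth} $\tw(H)$ is the least $k$ such that $H$ is a subgraph of
a chordal graph with no clique on $k+2$ vertices. Our lower bound uses it
only through the next result. A vertex set $X$ is \emph{well-linked} if, for
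all disjoint $A,B\subseteq X$ of equal size, there are $|A|$ vertex-disjoint
paths from $A$ to $B$.

\begin{theorem}[Reed~\cite{reed}; see also~\cite{hw}]\label{thm:wl}
Every graph $H$ has a well-linked set with at least $\tw(H)+1$ vertices.
\end{theorem}

\section{The Cost of Stability of a Network}
\label{sec:char}

We measure a network by the most expensive game that can be played on it.

\begin{definition}
The \emph{relative cost of stability} of a network $H$ is
\[
\rho(H)=\sup\{\pay(G)/\opt(G)\mid G\text{ is a game on }H,\ \opt(G)>0\}.
\]
\end{definition}

Thus $\CoS_{\CS}(G)\le(\rho(H)-1)\opt(G)$ for all games on $H$, and no smaller
factor works. The results of~\cite{cos} and~\cite{mzer} mentioned in the
introduction say that
\begin{equation}\label{eq:known}
\rho(H)\le\min\{\sqrt n,\ \tw(H)+1\}.
\end{equation}
(The first bound is stated in~\cite{cos} for super-additive games. Replacing
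$v(C)$ by the best value of a partition of $C$ makes any game super-additive
and changes neither $\pay$ nor $\opt$.)

\begin{example}\label{ex:thicket}
Given a nonempty thicket $\calT$ in $H$, let $G_\calT$ be the game in which a
coalition has value $1$ if it contains a member of $\calT$, and value $0$
otherwise. This is a simple game on $H$. No two disjoint coalitions have
value $1$, so it is super-additive and $\opt(G_\calT)=1$. By duality,
$\pay(G_\calT)$ is the largest value of a fractional packing of $\calT$.

For instance, in the $r\times r$ grid, let the $j$th member of $\calT$ be the
union of row $j$ and column $j$. Each vertex lies in at most two members, so
$\pay(G_\calT)\ge r/2$.
\end{example}

No game is much more expensive than these. To state this precisely, put
\[
\kappa=\sup_F\ \chi_f(F)/\had_f(F),
\]
where $F$ ranges over all graphs. Complete graphs and Theorem~\ref{thm:rs}
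show that $1\le\kappa\le2$.

\begin{theorem}\label{thm:char}
For every network $H$ we have
\[
\varphi(H)\le\rho(H)\le\kappa\,\varphi(H)\le2\varphi(H),
\]
and $\kappa$ cannot be replaced by a smaller constant.
\end{theorem}

\begin{proof}
The first inequality follows from Example~\ref{ex:thicket}. For the second,
let $G$ be a game on $H$ with $\opt(G)>0$. Take an optimal vertex $\lambda$
of the polytope in~\eqref{eq:dual}, and let $N$ be a common denominator of
its entries. Form a graph $F$ with $N\lambda_C$ vertices for each connected
coalition $C$, two vertices being adjacent if their coalitions intersect.
Give each vertex the value of its coalition as a weight. The total weight is
$N\pay(G)$. An independent set consists of disjoint coalitions and so extends
to a coalition structure. Hence
\[
N\pay(G)\le\chi_f(F)\,\opt(G)\le\kappa\,\had_f(F)\,\opt(G).
\]
Now take a fractional packing of a bramble in $F$, and replace each member by
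the union of the coalitions at its vertices. These unions are connected in
$H$ and pairwise intersect. An agent belongs to the coalitions of at most $N$
vertices of $F$, so its load is at most $N$. Thus $\had_f(F)\le N\varphi(H)$,
and the second inequality follows.

For tightness, let $F$ be any graph. Construct $H$ by replacing each edge
$xy$ of $F$ with four new vertices, each adjacent to $x$ and $y$ only. Index
these four by the maps from $\{x,y\}$ to $\{0,1\}$. For a vertex $x$ of $F$
and $b\in\{0,1\}$, let $C_x^b$ consist of $x$ and its new neighbors whose
index sends $x$ to $b$. For $x\ne y$, the sets $C_x^b$ and $C_y^{b'}$
intersect exactly when $xy$ is an edge of $F$.

Choose nonzero vertex weights $w$ on $F$ that attain $\chi_f(F)$. Let
$v(C_x^b)=w_x$, and let all other coalitions have value $0$. Then $\opt(G)$
is the largest weight of an independent set of $F$. Giving weight $1/2$ to
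$C_x^b$ for each pair $(x,b)$ is feasible in~\eqref{eq:dual}, so
$\pay(G)\ge\sum_xw_x$. Hence $\rho(H)\ge\chi_f(F)$.

Finally, consider a thicket in $H$. If some member contains no vertex of $F$,
then that member is a single vertex, and every fractional packing has value
at most $1$. Otherwise, deleting the new vertices from all members gives a
bramble in $F$. So $\varphi(H)\le\had_f(F)$, and
$\rho(H)/\varphi(H)\ge\chi_f(F)/\had_f(F)$.
\end{proof}

In particular, $\rho=\varphi$ on all networks if and only if
$\chi_f\le\had_f$ for all graphs, which is a weakening of Hadwiger's
conjecture stated by Harvey and Wood~\cite{hw}. Note also that the proof of
the inequalities uses only one property of connected sets: the union of two
intersecting ones is connected. So they hold for every system of feasible
coalitions with this property.

\section{Cost of Stability and Treewidth}
\label{sec:tw}

We now come to our main result.

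\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that every network $H$ satisfies
\[
\rho(H)\ge\varphi(H)\ge c\sqrt{\tw(H)+1}.
\]
In particular, there is a simple super-additive game $G$ on $H$ with
$\CoS(G)\ge c\sqrt{\tw(H)+1}-1$. For every value of the treewidth, the bound
is tight up to the constant $c$.
\end{theorem}

Since $\varphi\ge1$, we may assume that the treewidth exceeds any given
constant. By Theorem~\ref{thm:wl}, we can fix a well-linked set $X$ whose size
$k\ge\tw(H)$ is even and sufficiently large. We call its elements
\emph{terminals}.

The plan is as follows. A thicket with $\sqrt k$ members and bounded load
needs about $k$ crossings, but flows can join only about $k/\log k$ terminals
in a prescribed pattern (Section~\ref{sec:tools}). We therefore attach to
each of these terminals a small connected set that crosses about $\log k$ of
the others (Section~\ref{sec:clusters}). We then sort the small sets into
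groups so that every two groups cross (Section~\ref{sec:groups}), and join
each group by flows (Section~\ref{sec:finish}).

\subsection{Routing and Mixing}
\label{sec:tools}

The first lemma is a standard consequence of approximate max-flow min-cut
theorems~\cite{lr,fhl,cks}. We include a proof for completeness.

\begin{lemma}\label{lem:route}
Let $R\subseteq X$ with $|R|\le k/\log k$. There is a random family
$(W_x)_{x\in R}$ of connected sets with a common vertex such that $x\in W_x$,
and every vertex of $H$ lies in $O(1)$ of these sets in expectation.
\end{lemma}

\begin{proof}
We first find random paths $P_{yz}$ from $y$ to $z$, for $y,z\in X$, such that
\begin{equation}\label{eq:flow}
\sum_{y,z\in X}\Pr[u\in P_{yz}]=O(k\log k)\qquad\text{for every vertex }u.
\end{equation}
By the minimax theorem, it suffices to find, for any nonnegative vertex
weights of sum $1$, paths $P_{yz}$ of total weight $O(k\log k)$.

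Call two terminals adjacent if a path of weight at most $8/k$ joins them. As
$X$ is well-linked, any two disjoint sets of at least $k/8$ terminals contain
an adjacent pair, one terminal from each. Let $Z$ be a largest set of at most
$k/4$ terminals that has at most $|Z|$ neighbors outside itself. At least
$k/2$ terminals are neither in $Z$ nor adjacent to it, so $|Z|<k/8$. By the
choice of $Z$, each nonempty $S\subseteq X\setminus Z$ with $|S|\le k/8$ has
more than $|S|$ neighbors outside $S\cup Z$. Hence balls in $X\setminus Z$
double in size until they have more than $k/8$ elements. It follows that any
two terminals outside $Z$ are joined by a path of weight at most
$(2\log k+1)8/k$. The terminals of $Z$ can be joined to $X\setminus Z$ by
disjoint paths, which have total weight at most $1$. This proves~\eqref{eq:flow}.

Now choose, independently and uniformly, a terminal $z$ and a set
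$R'\subseteq X$ of size $|R|$. Join $R\setminus R'$ to $R'\setminus R$ by
disjoint paths, and give each terminal of $R\cap R'$ a one-vertex path. If the
path from $x\in R$ ends at $y\in R'$, let $W_x$ be its union with $P_{yz}$. By
\eqref{eq:flow}, the expected number of these sets at any vertex is at most
$2+(|R|/k^2)\cdot O(k\log k)=O(1)$.
\end{proof}

This already gives $\varphi(H)=\Omega(\sqrt{k/\log k})$. Indeed, arrange $R$ in
a square array, and take for each $j$ the union of the sets $W_x$ over row $j$
and column $j$.

A \emph{pairing} is a family of $k/2$ disjoint paths whose ends are the $k$
terminals. For every partition of $X$ into two halves, there is a pairing in
which each path joins the two halves. A sequence of pairings defines a
\emph{walk} on $X$, with one step for each pairing. In a step, the walk
\emph{visits} the path of that pairing that contains its current terminal,
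and moves to a uniformly random end of this path. The union of the visited
paths is connected. The transition matrix is doubly stochastic, and if the
start is uniform, then each visited path is uniform in its pairing.

The next lemma adapts the cut-matching game of Khandekar, Rao and
Vazirani~\cite{krv}. What matters for us is that the number of steps does not
depend on $k$. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{lem:mix}
There is a constant $s_0$ such that, for $s_0\le s\le\sqrt k$, some sequence
of $O(\log^2s)$ pairings has a transition matrix $P$ with $\|P\|_F^2\le k/s$.
\end{lemma}

\begin{proof}
We start with the empty sequence and append pairings one at a time. Let $p_x$
be column $x$ of the current matrix and let $\Phi=\sum_x|p_x|^2$, so that
initially $\Phi=k$. Appending a pairing replaces the columns of each pair by
their average. This lowers $\Phi$ by $\Sigma/2$, where $\Sigma$ is the sum of
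$|p_x-p_y|^2$ over its $k/2$ pairs. Put $\beta=16\ln s$. We show that if
$\Phi>k/s$, then some pairing has $\Sigma\ge\Phi/(4\beta)$. The lemma follows.

Call $x,y$ \emph{close} if $\langle p_x,p_y\rangle\ge s^{-2}$. Since
$\sum_y\langle p_x,p_y\rangle=1$, there are at most $ks^2$ close pairs. Let $g$
be a standard Gaussian vector, put $u_x=\langle g,p_x\rangle$, and let
$\bar u$ be the average of the $u_x$. For a vector $z$, write
$\ex(z)=\max\{0,\langle g,z\rangle^2-\beta|z|^2\}$. If $|z|^2\le2$, then
$\E\,\ex(z)\le2\int_\beta^\infty2e^{-y/2}\,dy=8s^{-8}$. Hence
\[
Z=\sum_{x,y\text{ close}}\ex(p_x-p_y)+2\sum_x\ex(p_x)
\]
has expectation at most $24ks^{-6}$. Also, $\E\sum_x(u_x-\bar u)^2=\Phi-1$.
Fix $g$ such that $\sum_x(u_x-\bar u)^2-Z\ge\Phi-1-24ks^{-6}$.

Take a pairing that joins the $k/2$ terminals with the smallest $u_x$ to the
others. If $\mu$ is a median of the $u_x$, then
\[
\sum_{\text{pairs}}(u_x-u_y)^2\ge\sum_x(u_x-\mu)^2\ge\sum_x(u_x-\bar u)^2 .
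\]
A close pair satisfies $(u_x-u_y)^2\le\beta|p_x-p_y|^2+\ex(p_x-p_y)$. Any other
pair satisfies
\[
(u_x-u_y)^2\le2u_x^2+2u_y^2
\le2\beta\big(|p_x-p_y|^2+2s^{-2}\big)+2\ex(p_x)+2\ex(p_y).
\]
Summing over the pairs gives $2\beta\Sigma\ge\Phi-1-24ks^{-6}-2\beta ks^{-2}$.
As $\Phi>k/s$ and $1\le ks^{-2}$, this is at least $\Phi/2$ if $s_0$ is large.
\end{proof}

\subsection{Small Connected Sets with Many Crossings}
\label{sec:clusters}

We grow the small sets as branching walks. The difficulty is that paths from
many different pairings may pass through one vertex. If this is common, then
two of the pairings cross very often, and we can use their crossings instead.
The parameter $D$ below measures this effect. It multiplies the number of
crossings by almost $D$, while the load grows only by a power of $\log D$.

\begin{lemma}\label{lem:clusters}
There are an integer $D$ with $1\le D\le2\log k$ and two families of connected
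sets, called \emph{rows} and \emph{columns}, with the following properties,
where $b=\log(2D)$.
\begin{enumerate}
\item[(i)] There are at most $k/\log k$ sets in all. Each contains a
designated terminal, its \emph{root}, and sets of the same family have
different roots.
\item[(ii)] Every vertex lies in $O(b^3)$ of the sets.
\item[(iii)] There is a bipartite graph between the rows and the columns, with
$\Omega(Dk/b^6)$ edges and maximum degree at most $2D^2\log k$, in which
adjacent sets intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the integer with $\log k\le2^J<2\log k$.

\smallskip\noindent\emph{Step 1: the choice of $D$.}
A \emph{$D$-crossing} consists of two families $(A_x)_{x\in X}$ and
$(B_x)_{x\in X}$ and a set $\Gamma\subseteq X\times X$ such that:
\begin{itemize}
\item each of $A_x$ and $B_x$ is either empty or a connected set containing
$x$, and the sets within each family are pairwise disjoint;
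\item $|\Gamma|=Dk$, and each terminal occurs at most $D^2$ times in each
coordinate of $\Gamma$;
\item $A_x\cap B_y\ne\emptyset$ for all $(x,y)\in\Gamma$.
\end{itemize}
Taking $A_x=B_x=\{x\}$ and the diagonal for $\Gamma$ gives a $1$-crossing. Let
$D\le2^J$ be the largest integer for which a $D$-crossing exists, and fix one.
Put
\[
a=\lceil Kb\rceil,\qquad\gamma=a^{-3},\qquad q=\lfloor\gamma k/2^J\rfloor,
\]
where $K$ is a large constant. In Steps 1--4, the implied constants do not
depend on $K$.

For each \emph{level} $j\in\{0,\dots,J-1\}$, apply Lemma~\ref{lem:mix} with
$s_j=2^{6(j+a)}$. This is allowed, since $s_j\ge s_0$ and $s_j$ is at most a
fixed power of $\log k$. We obtain a sequence of $\ell_j=O((j+a)^2)$ pairings
with transition matrix $P_j$. Pairings at different levels, or at different
places in a sequence, are regarded as distinct, and so are their paths.

\smallskip\noindent\emph{Step 2: exceptional paths.}
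Let $M$ and $M'$ be two pairings, possibly the same, of levels $i$ and $j$ with
$a\le i\le j$. Put $D_j=\lceil2^{j/2}\rceil$, so that $D<D_j\le2^J$. In the
bipartite graph that joins intersecting paths of $M$ and $M'$, take an
edge-maximal subgraph of maximum degree at most $D_j^2$. It has fewer than
$D_jk$ edges, since otherwise we would get a $D_j$-crossing by indexing each
path by one of its ends. So at most $2k/D_j$ paths have degree $D_j^2$ in the
subgraph. Declare these paths \emph{exceptional}. By maximality,
\begin{equation}\label{eq:sparse}
\text{fewer than $D_jk$ pairs of non-exceptional paths in $M\times M'$
intersect.}
\end{equation}
We do this for all such $M$ and $M'$. In the end, the fraction of exceptional
paths in a pairing of level $i\ge a$ is at most
\begin{equation}\label{eq:exc}
\sum_{j\ge a}4\ell_j\,2^{-\max\{i,j\}/2}=O(i^32^{-i/2}).
\end{equation}

\smallskip\noindent\emph{Step 3: the construction.}
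Let $T$ be the tree whose nodes are the subsets of $\{0,\dots,J-1\}$. Its root
is $\emptyset$. The parent of any other node $\sigma$ is obtained by deleting
$\min\sigma$, and the edge between them has level $\min\sigma$. There are
$2^{J-1-j}$ edges of level $j$, and the path from a node to the root has at
most one edge of each level. The path between two distinct nodes
$\sigma,\sigma'$ has an edge of level $\max(\sigma\triangle\sigma')$.

We embed $T$ at random. The root is placed at a uniform terminal. For an edge
of level $j$, we run an independent copy of the level-$j$ walk from the position
of the parent, and place the child where the walk ends. The union of the paths
visited by this walk is the \emph{connector} of the edge. Each node has a
uniform position.

Take $q$ independent embeddings, which we call \emph{row trees}. The expected
number of their nodes at a given terminal is at most $\gamma$. The expected
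number of visits to a given path of level $j$ is
\begin{equation}\label{eq:rate}
q\,2^{J-1-j}\cdot\frac2k\le\gamma2^{-j}.
\end{equation}
A connector of level $i$ is \emph{blocked} if it visits a path $Q$ such that
\begin{enumerate}
\item[(a)] $Q$ is also visited by another row tree; or
\item[(b)] $i\ge a$, and $Q$ either is exceptional or intersects a
non-exceptional path of level at least $i$ that is visited by another row tree.
\end{enumerate}
A node is \emph{crowded} if its position, or the position of its root, is also
the position of a node of another row tree. A node is \emph{good} if it is not
crowded and no connector on its path to the root is blocked.

Each row tree that has a good node gives one row. This row consists of the
position of the root and, for each good node, the connectors on its path to the
root together with the set $A_x$, where $x$ is the position of the node. It is
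connected. The columns are constructed in the same way, independently of the
rows, with the sets $B_x$ in place of $A_x$.

Property (i) is immediate. For (ii), fix a vertex $u$ of $H$. It is the root of
at most one row. At most one row contains $u$ through a set $A_x$, because good
nodes are not crowded. By (a), each of the $O(a^3)$ pairings of level less than
$a$ puts $u$ into at most one row. By (b), two unblocked connectors of levels at
least $a$ from different row trees are disjoint. So $u$ lies in $O(a^3)$ rows,
and likewise in $O(a^3)$ columns.

\smallskip\noindent\emph{Step 4: most nodes are good.}
Fix a node $\sigma$ of a row tree. Condition on the whole embedding of this
tree. By~\eqref{eq:rate}, the probability that $\sigma$ is crowded, or that (a)
blocks a connector on its path to the root, is at most
\begin{equation}\label{eq:a}
2\gamma+\sum_i\ell_i\gamma2^{-i}=O(a^2\gamma)\le\frac1{100},
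\end{equation}
provided that $K$ is large.

For (b) we do not condition. A path visited in a given step of level $i\ge a$ is
uniform in its pairing and independent of the other trees. By~\eqref{eq:sparse},
\eqref{eq:exc} and~\eqref{eq:rate}, it satisfies (b) with probability at most
\[
O(i^32^{-i/2})+\sum_{j\ge i}\ell_j\cdot D_jk\cdot\frac2k\cdot\gamma2^{-j}
=O(i^32^{-i/2}).
\]
So the probability that (b) blocks a connector on the path from $\sigma$ to the
root is at most
\begin{equation}\label{eq:b}
\sum_{i\ge a}O(i^52^{-i/2})=O(a^52^{-a/2})\le\frac1{100D},
\end{equation}
again for large $K$. We now fix $K\ge4$ so that these bounds hold.

\smallskip\noindent\emph{Step 5: counting crossings.}
Join a row to a column if they have good nodes at positions $x$ and $y$,
respectively, with $(x,y)\in\Gamma$. Joined sets intersect. Each terminal
carries good nodes of at most one tree of each family, so the degrees are at
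most $2^JD^2$.

Fix a row tree and a column tree. Let $E_{\sigma\tau}$ be the event that the
positions of node $\sigma$ in the first and node $\tau$ in the second form a
pair in $\Gamma$. Then $\Pr[E_{\sigma\tau}]=D/k$, and the probability of
$E_{\sigma\tau}$ given all row trees is at most $D^2/k$. By~\eqref{eq:a}
and~\eqref{eq:b},
\[
\Pr[E_{\sigma\tau}\text{ and $\sigma$ is not good}]
\le\frac1{100}\cdot\frac Dk+\frac1{100D}\cdot\frac{D^2}k=\frac{0.02\,D}k .
\]
The same bound holds for $\tau$.

Next, let $(\sigma',\tau')\ne(\sigma,\tau)$, and let $j$ be the largest element
of $(\sigma\triangle\sigma')\cup(\tau\triangle\tau')$. Let $S$ be the transition
matrix from the position of $\sigma$ to that of $\sigma'$, and define $S'$
likewise for $\tau$ and $\tau'$. Each is a product of matrices $P_i$ and
$P_i^{\mathsf T}$, one for each edge of the corresponding path in $T$. All
these factors have operator norm $1$, and at least one of $S,S'$ has a factor
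of level $j$. Hence $\|S\|_F\|S'\|_F\le\sqrt{k/s_j}\cdot\sqrt k$. Viewed as a
zero-one matrix, $\Gamma$ has operator norm at most $D^2$. Therefore
\[
\Pr[E_{\sigma\tau}\cap E_{\sigma'\tau'}]
=\frac1{k^2}\sum_{x,x'}S_{xx'}\,(\Gamma S'\Gamma^{\mathsf T})_{xx'}
\le\frac{D^4}{k\sqrt{s_j}} .
\]
At most $4^{j+1}$ pairs $(\sigma',\tau')$ give the same $j$. Since $a\ge4b$, the
sum of these probabilities over all $(\sigma',\tau')\neq(\sigma,\tau)$ is at
most $8D^42^{-3a}/k\le0.01\,D/k$.

Thus, with probability at least $0.95\,D/k$, the event $E_{\sigma\tau}$ occurs,
no other event $E_{\sigma'\tau'}$ occurs, and both $\sigma$ and $\tau$ are good.
These outcomes are disjoint for the $4^J$ choices of $(\sigma,\tau)$. So the
expected number of edges is at least
$0.95\,q^24^JD/k\ge\gamma^2Dk/2=\Omega(Dk/b^6)$, and some outcome satisfies (iii).
\end{proof}

\subsection{Forming the Groups}
\label{sec:groups}

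We must now group the rows and the columns so that every group of rows crosses
every group of columns. A random grouping would lose a logarithmic factor, as in
the coupon collector's problem. This loss can be avoided because the degrees in
Lemma~\ref{lem:clusters} are close to logarithmic. We use a covering lemma in
the spirit of~\cite{abkv}. Its proof follows the reweighting method
of~\cite{fgkmt}.

\begin{lemma}\label{lem:cover}
Let $t$ be sufficiently large, let $\log t\le h\le\log^4t$, and let
$\Lambda>0$. Let $Y$ be a set of at most $t$ points, and let $\calS$ be a family
of subsets of $Y$, with repetitions allowed. Suppose that each $S\in\calS$ has at
most $h$ points and a cost $c_S\in[0,h]$. Suppose also that every point lies in
at least $\Lambda$ members, and every two points lie together in at most
$\Lambda t^{-1/3}$ members. Then $Y$ is covered by a subfamily of cost at most
\[
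O\Big(\log\frac{2h}{\log t}\Big)\cdot\frac1\Lambda\sum_{S\in\calS}c_S+t .
\]
\end{lemma}

\begin{proof}
We construct random sets $Y=Y_0\supseteq Y_1\supseteq\cdots$ in
$\lceil\log t\rceil$ rounds. In round $j=0,1,\dots$, put
\[
\delta=2^{-j},\qquad\theta=\sqrt{\frac{\ln t}{100\,\delta h}},\qquad
w_S=\frac{(1+\theta)^{|S\cap Y_j|-1}}{(1+\theta\delta)^{|S|-1}},\qquad
\hat w_S=\min\{w_S,t^{1/10}\},
\]
and let $r_y=\Lambda^{-1}\sum_{S\ni y}\hat w_S$ for $y\in Y_j$. Given $Y_j$, all
of the following choices are independent. Each $S$ is \emph{selected} a Poisson
number of times, with mean $(\ln2)\hat w_S/\Lambda$. Each selection of $S$ marks
each $y\in S\cap Y_j$ with probability $\min\{1,1/r_y\}$. In addition, each
$y\in Y_j$ receives a Poisson number of \emph{extra} marks, with mean
$(\ln2)\max\{0,1-r_y\}$. The unmarked points of $Y_j$ form $Y_{j+1}$.

The cover consists of all selected sets, and of one arbitrary member through each
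point that receives an extra mark or survives the last round. We bound its
expected cost.

In each round, the number of marks at a remaining point is Poisson with mean
exactly $\ln2$. The expected number of selections that mark two given points is
at most $t^{1/10-1/3}$. So for $U\subseteq Y_j$, the number of selections and
extra marks that affect $U$ is Poisson with mean between
$|U|\ln2-|U|^2t^{-7/30}$ and $|U|\ln2$. By induction on $j$,
\begin{equation}\label{eq:indep}
\delta^{|U|}\le\Pr[U\subseteq Y_j]\le(1+t^{-1/5})\,\delta^{|U|}
\qquad\text{for all }U\subseteq Y\text{ with }|U|\le2h,
\end{equation}
and $\Pr[y\in Y_j]=\delta$ for each $y\in Y$.

Let $\E_0$ denote expectation when the points belong to $Y_j$ independently with
probability $\delta$. Both $w_S$ and $w_Sw_{S'}$ are polynomials with nonnegative
coefficients in the indicators of at most $2h$ points. By~\eqref{eq:indep}, their
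true expectations lie between $1$ and $1+t^{-1/5}$ times their expectations under
$\E_0$. This remains so after conditioning on $y\in Y_j$, for $y\in S$.

We have $\E_0w_S=(1+\theta\delta)/(1+\theta)\le\delta+\min\{1,1/\theta\}$. The
sum of this bound over all rounds is $O(\log(2h/\log t))$. This gives the first
term in the statement as a bound on the expected cost of the selected sets.

It remains to count extra marks. Fix $y$ and condition on $y\in Y_j$. For
$S\ni y$ we then have $\E_0w_S=1$ and
$\E_0w_S^2\le(1+\theta^2\delta)^h\le t^{1/100}$. If $S\cap S'=\{y\}$, then
$\E_0w_Sw_{S'}=1$. Each $S\ni y$ shares a second point with at most an
$ht^{-1/3}$ fraction of the members through $y$. So the average $W$ of $w_S$ over
$S\ni y$ satisfies $\E W\ge1$ and
\[
\E(W-1)^2\le\E W^2-1\le t^{-1/5}+2ht^{-1/3+1/100}\le2t^{-1/5}.
\]
Moreover, $\E(w_S-\hat w_S)\le t^{-1/10}\,\E w_S^2\le2t^{-0.09}$. Since $r_y$ is
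at least the average of $\hat w_S$ over $S\ni y$, it follows that
$\E\max\{0,1-r_y\}\le4t^{-0.09}$.

Hence the expected number of extra marks in all rounds is at most $8t^{0.91}$.
In expectation, at most one point survives the last round. Covering all these
points has expected cost at most $h(8t^{0.91}+1)\le t$.
\end{proof}

\begin{lemma}\label{lem:group}
Consider a bipartite graph with $m$ edges and maximum degree at most $h$, where
$m$ is sufficiently large and $\log m\le h\le9\log^3m$. Put
$L=\log(2h/\log m)$. For some $r=\Omega(\sqrt{m/L})$, there are disjoint sets
$U_1,\dots,U_r$ of left vertices and disjoint sets $V_1,\dots,V_r$ of right
vertices such that an edge joins $U_i$ to $V_j$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $t=\lceil\sqrt{m/L}\rceil$, and color the left vertices independently and
uniformly with $t$ colors. For a right vertex $z$, let $S_z$ be the set of colors
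of its neighbors. Call $z$ \emph{spoiled} if it has two neighbors whose colors
are equal or lie together in more than $\sqrt t$ of the sets $S_{z'}$.

Suppose that two neighbors of $z$ have been given distinct colors. At most $2h$
right vertices are adjacent to one of these two neighbors. Any other right vertex
$z'$ sees both colors with probability at most $\deg(z')^2/t^2$. So the expected
number of sets containing both colors is at most $2h+mh/t^2\le(2+L)h$. Thus $z$
is spoiled with probability at most $h^2\big(1/t+(2+L)h/\sqrt t\big)=o(1)$.

Let $m_i$ be the number of edges whose left end has color $i$. Then
$\E\sum_im_i^2\le m^2/t+mh\le2m^2/t$. By Markov's inequality, we can fix a
coloring such that $\sum_im_i^2\le4m^2/t$ and at least $m/2$ edges have an
unspoiled right end. Discard the spoiled vertices.

We choose $V_1,V_2,\dots$ in turn. Put $\Lambda=m/(8t)$, and call a color
\emph{alive} if it lies in $S_z$ for at least $\Lambda$ right vertices $z$ that
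are still unused. Apply Lemma~\ref{lem:cover} to the set $Y$ of alive colors and
the sets $S_z\cap Y$ of the unused vertices, with costs $\deg(z)$. Its hypotheses
hold, since $\sqrt t\le\Lambda t^{-1/3}$ and $\log t=(\frac12+o(1))\log m$. We
obtain a set of unused vertices that sees every alive color and has total degree
$O(Lm/\Lambda+t)=O(Lt)$. This is the next set $V_j$. We can choose
$\Omega(m/(Lt))=\Omega(t)$ such sets while keeping the total degree of the used
vertices at most $m/4$.

At the end, the unused vertices are incident with at least $m/4$ edges. The
neighbors of each of them have distinct colors, so at most $t\Lambda=m/8$ of these
edges go to colors that are not alive. Hence the sum of $m_i$ over the alive colors
is at least $m/8$. By the Cauchy--Schwarz inequality, at least
$(m/8)^2/(4m^2/t)=t/256$ colors are alive. They were alive throughout, so their
color classes can serve as the sets $U_i$.
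\end{proof}

\subsection{Proof of the Bound and Its Consequences}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the rows, the columns and the bipartite graph of Lemma~\ref{lem:clusters}.
Its number of edges $m$ satisfies $m=\Omega(Dk/b^6)=\Omega(k)$ and
$m\le2D^2k\le8k\log^2k$. So Lemma~\ref{lem:group} applies with $h=2D^2\log k$,
and $L=O(b)$. We obtain groups $U_1,\dots,U_r$ of rows and $V_1,\dots,V_r$ of
columns, where $r=\Omega(\sqrt{Dk/b^7})$.

Let $R$ be the set of all roots, and take the random sets $W_x$ of
Lemma~\ref{lem:route}. Let $C_i$ be the union of the rows in $U_i$, the columns in
$V_i$, and the sets $W_x$ of their roots. Every outcome of $C_i$ is connected. For
all $i$ and $j$, every outcome of $C_i$ intersects every outcome of $C_j$, because
a row in $U_i$ intersects a column in $V_j$. So the possible outcomes of
$C_1,\dots,C_r$ together form a thicket.

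Give a set $C$ the weight $\sum_i\Pr[C_i=C]$. The total weight is $r$. The rows and
columns contribute $O(b^3)$ to the load of any vertex. Each $W_x$ is used in at
most two of the sets $C_i$, so the sets $W_x$ contribute $O(1)$. After scaling the
weights, we get
\[
\varphi(H)=\Omega\Big(\frac r{b^3}\Big)
=\Omega\bigg(\sqrt{\frac{Dk}{\log^{13}(2D)}}\bigg)=\Omega(\sqrt k).
\]
The required game is given by Example~\ref{ex:thicket}. For tightness, the complete
network on $n$ agents has treewidth $n-1$, and its relative cost of stability is at
most $\sqrt n$ by~\eqref{eq:known}.
\end{proof}

Together with~\eqref{eq:known}, this describes exactly, up to constants, what
treewidth tells us about stability.

\begin{corollary}
Every network of treewidth $k\ge1$ satisfies $c\sqrt{k+1}\le\rho(H)\le k+1$. For
every integer $r$ with $\sqrt k\le r\le k$, some network of treewidth $k$ has
$\rho(H)=\Theta(r)$.
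\end{corollary}

\begin{proof}
For the second claim, take the disjoint union of a clique on $k+1$ vertices and an
$r\times r$ grid, whose treewidth is at most $r$. Both $\pay$ and $\opt$ are
additive over the components of a network. So~\eqref{eq:known} and
Example~\ref{ex:thicket} give $r/2\le\rho(H)\le r+1$.
\end{proof}

We close with the consequences for graphs. The \emph{order} of a bramble is the
least number of vertices that meet all its members.

\begin{corollary}\label{cor:graphs}
Let $H$ be a graph with $n$ vertices and treewidth $k\ge1$. Then
$\had_f(H)=\Omega(\sqrt k)$, and this is tight up to a constant factor. Moreover,
$H$ has a thicket, and hence a bramble, of order $\Omega(\sqrt k)$ with
$O(\sqrt k\log n)$ members.
\end{corollary}

\begin{proof}
The first bound holds because $\had_f\ge\varphi$. For tightness, consider a
fractional packing of a bramble in a graph with $n$ vertices and $m$ edges. Each
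ordered pair of members shares a vertex or is joined by an edge, so the square of
the value is at most $n+2m$. Expanders of bounded degree have $m=O(n)$ and
treewidth $\Omega(n)$~\cite{gm}.

For the last claim, put $r=c\sqrt k$. Theorem~\ref{thm:main} gives a probability
distribution on a thicket under which each vertex is covered with probability at
most $1/r$. Draw $N=\lceil3r\ln(2n)\rceil$ members independently. By the Chernoff
bound, with probability at least $1/2$ no vertex lies in more than $2N/r$ of them.
The members drawn then have order at least $r/2$.
\end{proof}

The sampled thicket also has a fractional packing of value $r/2$. So the game in
Theorem~\ref{thm:main} can be taken, with a smaller constant, to have only
$O(\sqrt k\log n)$ minimal winning coalitions.

\section{Related Work}
\label{sec:related}

The cost of stability was defined in~\cite{cos}, and many bounds on it are collected
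in~\cite{jair}. Its study on networks was begun by Meir, Rosenschein and
Malizia~\cite{mrm} and continued in~\cite{mzer}. The closest work to ours
is~\cite{blv}, which introduced thickets. It shows that the largest order of a
thicket is exactly the worst ratio between integral payments and social welfare, and
that $\rho(H)$ is polynomially related to this parameter. Theorem~\ref{thm:char} is
the counterpart for arbitrary payments. Its factor two comes entirely
from~\cite{rs}.

The fractional Hadwiger number was studied by Fox~\cite{fox} and
Pedersen~\cite{pedersen}, and its polynomial relation to treewidth is surveyed
in~\cite{hw}. Grohe and Marx~\cite{gm} proved that treewidth $k$ gives a bramble of
polynomial size and order $\Omega(\sqrt k/\log^2k)$, and that the exponent $1/2$
cannot be increased. Hatzel, Komosa, Pilipczuk and Sorge~\cite{hkps} found brambles
of order $\sqrt k/\mathrm{polylog}\,k$ in which each vertex lies in at most two
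members. That property is stronger than a fractional packing, and our results do not
give it. The bound $\Omega(\sqrt{k/\log k})$ noted after Lemma~\ref{lem:route} is
implicit in the flow embeddings of Marx~\cite{marx}. It is the best earlier bound on
$\varphi$ or $\had_f$ for general graphs that we know of. For the special case of
bounded-degree expanders, complete minors of order $\Omega(\sqrt n)$ are known;
see~\cite{kn}.

Besides the tools credited in Section~\ref{sec:tw}, we use an idea of Reed and
Wood~\cite{rw}: either two families of disjoint paths cross often, or one can choose
paths from many families with little overlap. In Lemma~\ref{lem:clusters} this
alternative is applied at all scales at once, and the gain in the first case pays for
the overlap that remains in the second.

\section{Conclusion}
\label{sec:concl}

We have shown that the relative cost of stability of any network is within a factor
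of two of its fractional thicket number, and that it is at least a constant times the
square root of the treewidth. The second bound cannot be improved except in the
constant.

Several questions remain. First, we have not determined the factor $\kappa$ of
Theorem~\ref{thm:char}. Second, the constant in Theorem~\ref{thm:main} is very small.
It would be interesting to know whether it can be taken to be $1-o(1)$, which would
make complete networks asymptotically the cheapest of their treewidth. Third, our
results concern existence, and we do not know how well $\rho(H)$ can be approximated
in polynomial time. Finally, one may ask whether treewidth $k$ always gives a thicket
with $\Omega(\sqrt k)$ members in which no agent belongs to more than two.

\end{document}
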